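\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Sharp regularization of the mSHE]{Sharp regularization of the stochastic heat equation with multiplicative noise through fractional perturbation}
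\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation on the torus with a multiplicative spatial noise of regularity $-\vt$, a nonlinearity $g\in\cC^\kappa$, and an additive perturbation by a linear fractional stable motion of Hurst index $H$. Catellier and Harang proved well-posedness for $\kappa>3-\frac{1-\vt}{2H}$. For $H<\min\{\frac12,1-\vt\}$ we replace the constant $3$ by $\frac12$. For fractional Brownian motion with small $H$ we remove the constant, and we show that the resulting condition is necessary. In particular, for spatial white noise on the circle and fractional Brownian motion with $H<\frac14$, the equation is globally well posed and stable under smooth approximation of $g$ if and only if $\kappa>-\frac1{4H}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider on $[0,T]\times\TT^d$ the multiplicative stochastic heat equation (mSHE) with an additive perturbation,
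\begin{equation}\label{eq:mshe}
\partial_tu=\Delta u+g(u)\xi+\dot\omega_t,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\xi$ is a distribution in space of regularity $-\vt$, with $0<\vt<1$, and $\omega$ is a real path depending on time only. Without $\omega$, Picard iteration asks for about two derivatives of $g$. Catellier and Harang \cite{CH} discovered that an irregular $\omega$ lowers this requirement. When $\omega$ is a linear fractional stable motion of Hurst index $H$, they solve \eqref{eq:mshe} for $g\in\cC^\kappa$ with
\begin{equation}\label{eq:CH}
\kappa>3-\frac{1-\vt}{2H}.
\end{equation}
For white noise on $\TT$ this reads $\kappa>3-\frac1{4H}$, which improves on the classical theory when $H<\frac14$.

How much of \eqref{eq:CH} is necessary? We show that the factor in front of $1/H$ is optimal and that the constant $3$ is not. For white noise and fractional Brownian motion we find the exact threshold for every $H<\frac14$.

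\subsection{Methodology}
As in \cite{CH}, we work with $\theta=u-\omega$, which formally solves
\begin{equation}\label{eq:theta}
\theta_t=P_tu_0+\int_0^tP_{t-r}\big(\xi\,g(\theta_r+\omega_r)\big)\dd r,\qquad P_t=e^{t\Delta}.
\end{equation}
We do not look for a contraction. The proof has two steps.

\smallskip
(i) \emph{Local expansion.} The part $g_N$ of $g$ at frequency $N$ is averaged out by $\omega$ in a time $\la^2\approx N^{-1/H}$. Its second Picard iterate produces a drift of size $N^{1-2\kappa}\la^{2-2\vt}$, which is summable over dyadic $N$ when $\kappa>\frac12-\frac{1-\vt}{2H}$. In the Gaussian case the mean of this drift is, up to a controlled error, the derivative of a slowly varying function. This gains a full factor $N$. The outcome is a global Lipschitz bound and a consistency estimate: two solutions with nearby coefficients, started from the same point, differ by $o(t)$ after a short time $t$.

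\smallskip
(ii) \emph{Monotonicity.} An error $o(t)$ is absorbed by a small positive forcing. By the comparison principle, every solution is therefore trapped between the solutions of a smooth equation driven by $\omega-c\zeta$ and $\omega+c\zeta$, where $\zeta$ is increasing. We choose $\zeta$ so that these two drivers are close in total variation. Two ordered random variables with nearly the same law are nearly equal, and this gives uniqueness.

\smallskip
At $\kappa=-\frac{1-\vt}{2H}$ the drift left over in (i) can diverge, and this yields the converse.

\subsection{Short overview of existing literature}
The approach of \cite{CH} extends the nonlinear Young theory of Catellier and Gubinelli \cite{CG}, who treated $\dd X=g(X)\dd t+\dd B^H$ for $\kappa>1-\frac1{2H}$; see \cite{GG,HR} for later results around that threshold. For heat equations forced by space-time noise, regularization is studied in \cite{GP,ABLM,DHL}. Pathwise perturbations of other multiplicative equations appear in \cite{Be,BH}. We know of no improvement of \eqref{eq:CH}.

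Several ideas below have precedents. Our telescoping of conditional expectations is the mechanism of L\^e's stochastic sewing lemma \cite{Le}, and the commutator estimate in Appendix \ref{app:heat} follows the semigroup method of Otto and Weber \cite{OW}. Butkovsky and Mytnik \cite{BM} proved weak uniqueness for the ordinary equation above when $H\le\frac12$ and $\kappa>\frac12-\frac1{2H}$, by comparing with a regularized equation and paying for the discrepancy with a shift of the noise. In dimension one they added a comparison principle to obtain strong uniqueness for a range of $\kappa$ beyond that of \cite{CG}. Step (ii) is a one-sided version of their idea, suited to a noise that moves only the spatial mean. Comparison and change of measure are also combined in \cite{GP}, and monotone dependence on a Gaussian coordinate of the noise is used in \cite{SM}. The principle that monotonicity and consistency give convergence is that of Barles and Souganidis \cite{BS}.

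\subsection{Main results}
Let $\alpha\in(0,2]$. Let $L$ be a real symmetric $\alpha$-stable L\'evy process in a filtration $(\cF_t)$, and let $\tilde L$ be an $\cF_0$-measurable copy of it. As in \cite{CH}, the perturbation is (a progressively measurable version of)
\[
\omega_t=\int_0^t(t-v)^{H-\frac1\alpha}\dd L_v+\int_0^\infty\big((t+v)^{H-\frac1\alpha}-v^{H-\frac1\alpha}\big)\dd\tilde L_v .
\]
For $\alpha=2$ it is a fractional Brownian motion. Our standing hypothesis is
\begin{equation}\label{eq:hyp}
0<\vt<1,\qquad 0<H<\min\{\tfrac12,1-\vt\},\qquad \xi\in\cC^{-\vt'}(\TT^d)\ \text{ for some }\vt'<\vt,
\end{equation}
with $\xi$ deterministic. For larger $H$, condition \eqref{eq:CH} forces $\kappa>2$, where no perturbation is needed. Set
\begin{equation}\label{eq:kstar}
\kappa_*=\begin{cases}\dfrac12-\dfrac{1-\vt}{2H},&\alpha<2,\\[8pt]
\max\Big\{-\dfrac{1-\vt}{2H},\ 1-\dfrac{1-\vt}{H},\ \dfrac12+\vt-\dfrac1{2H}\Big\},&\alpha=2.\end{cases}
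\end{equation}
In both cases $\kappa_*\le\frac12-\frac{1-\vt}{2H}<0$. Since $\kappa_*$ is continuous in $\vt$, the strict inequality $\vt'<\vt$ costs nothing.

Write $g=\sum_Ng_N$ for the Littlewood--Paley decomposition. Put $\vs=\max\{\vt,\frac12\}$ and $|F|_\ell=\|F\|_\infty+\ell^\vt[F]_\vt$, where $[\,\cdot\,]_\vt$ is the H\"older seminorm. Define
\begin{gather*}
\cN_t(\theta)=\sup_{r\le t}\|\nabla\theta_r\|_\infty+\sup_{r<r'\le t}\frac{\|\theta_{r'}-\theta_r\|_\infty}{|r'-r|^{1/2}},\\
X_{s,t}[\phi]=\sum_N\int_s^t(P_{t-r}\xi)\,g_N(\phi+\omega_r)\dd r .
\end{gather*}
For $\kappa>\kappa_*$ and $\cF_s$-measurable Lipschitz $\phi$, the last series converges in probability by Proposition \ref{prop:first}.

\begin{defn}\label{def:sol}
We call $u=\theta+\omega$, or simply $\theta$, a solution of \eqref{eq:mshe} if $\theta$ is continuous and adapted and, for every $p<\infty$:
\begin{itemize}
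\item[(i)] $\cN_T(\theta)\in L^p(\PP)$;
\item[(ii)] for each $t$, $\theta_t=P_tu_0+\sum_N\int_0^tP_{t-r}(\xi g_N(\theta_r+\omega_r))\dd r$, the series converging uniformly on $\TT^d$ in probability;
\item[(iii)] $\sup_{s<t}(t-s)^{-\frac{1+\vs}2}\big\|\,|\theta_t-P_{t-s}\theta_s-X_{s,t}[\theta_s]|_{\sqrt{t-s}}\big\|_{L^p(\PP)}<\infty$.
\end{itemize}
\end{defn}

Condition (iii) is the analogue of the remainder bound for a controlled rough path.

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}, and let $g\in\cC^\kappa(\RR)$ with $\kappa>\kappa_*$. For every $T>0$ and every Lipschitz $u_0$, equation \eqref{eq:mshe} has a unique solution on $[0,T]$.
\end{thm}

The solution is the limit of classical ones, and in this sense it extends to all continuous initial data.

\begin{cor}\label{cor:stab}
Assume \eqref{eq:hyp} and $\kappa>\kappa_*$. Let $g^n$ be smooth with $g^n\to g$ in $\cC^\kappa$, and let $u_0^n$ be Lipschitz with $u^n_0\to u_0$ uniformly. Then the classical solutions $\theta^n$ of \eqref{eq:theta} converge in probability in $C([0,T]\times\TT^d)$. The limit depends only on $(g,u_0)$. If $u_0$ is Lipschitz, it is the solution of Theorem \ref{thm:main}.
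\end{cor}

For $\alpha=2$ and $H\le\min\{\frac{1-\vt}2,\frac\vt{1+2\vt}\}$ we have $\kappa_*=-\frac{1-\vt}{2H}$. The next result shows that this exponent cannot be reached.

\begin{thm}\label{thm:sharp}
Let $\alpha=2$, $H<\frac14$ and $\vt_0\in(0,1)$. Suppose that $\xi\in\cC^{-\vt}$ for all $\vt>\vt_0$, and that
\begin{equation}\label{eq:nondeg}
\liminf_{v\downarrow0}v^{\vt_0}\|P_v\xi\|_{L^2}^2>0 .
\end{equation}
Then there are smooth $g^n\to0$ in $\cC^{-(1-\vt_0)/(2H)}$ such that, for every Lipschitz $u_0$ and every $T>0$, the classical solutions satisfy $\|\theta^n\|_{L^\infty([0,T]\times\TT^d)}\to\infty$ in probability.
\end{thm}

An example is $\xi=\sum_j2^{j\vt_0}\cos(2^jx_1)$. The main one is white noise.

\begin{cor}\label{cor:wn}
Let $\xi$ be a white noise on $\TT$, independent of $\omega$, and let $H<\frac12$. For almost every $\xi$, the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:stab} hold, with $\vt>\frac12$ close to $\frac12$, when
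\[
\kappa>\frac12-\frac1{4H}\quad(\alpha<2),\qquad\qquad\kappa>\max\Big\{-\frac1{4H},\,1-\frac1{2H}\Big\}\quad(\alpha=2).
\]
For $\alpha=2$ and $H<\frac14$, the conclusion of Corollary \ref{cor:stab} holds if and only if $\kappa>-\frac1{4H}$.
\end{cor}

Thus distributional $g$ are allowed for all $H<\frac12$, compared with $H<\frac1{12}$ in \cite{CH}. In the Gaussian case a Dirac mass is allowed for $H<\frac14$, compared with $H<\frac1{16}$.

Our setting is narrower than that of \cite{CH} in two respects. We work on the torus and without weights, and we prove uniqueness among adapted processes rather than path by path.

\subsection{Outline of the paper}
Section \ref{sec:volterra} contains a martingale estimate for Volterra integrals, which Section \ref{sec:fields} applies to the first and second order averaged fields. Theorem \ref{thm:main} and Corollary \ref{cor:stab} are proved in Section \ref{sec:wp}, and Theorem \ref{thm:sharp} and Corollary \ref{cor:wn} in Section \ref{sec:sharp}. Section \ref{sec:concl} lists what remains open. Two appendices collect deterministic facts.

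\subsection{Notation}
We take $T\le1$; a larger $T$ only changes constants. We write $\cC^\kappa=B^\kappa_{\infty,\infty}$. For $\nu\ge0$, $C^\nu$ is the usual H\"older space, and $[\,\cdot\,]_1$ is the Lipschitz seminorm. ``Smooth'' means bounded with all derivatives bounded. The indices $N,M$ run over $1,2,4,\dots$. The multiplier defining $g_N$ is even and supported in $\{N/2\le|k|\le2N\}$, or in $\{|k|\le2\}$ if $N=1$.

Given $s<t$, we write $\ell=\sqrt{t-s}$. The norm $|\cdot|_\ell$ is submultiplicative, and
\[
|F|_\mu\le|F|_\ell\le(\ell/\mu)^\vt|F|_\mu\quad(\mu\le\ell),\qquad \ell^b[F]_b\lesssim\|F\|_\infty^{1-b}(\ell\|\nabla F\|_\infty)^b\quad(0<b\le1).
\]
We write $\EE_r=\EE[\,\cdot\,|\cF_r]$ and $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and
\[
\tn F_\ell=\big\|\,|F|_\ell\big\|_p,\qquad\|F\|_{\nu,p}=\big\|\,\|F\|_{C^\nu}\big\|_p .
\]
The exponent $p$ is large and arbitrary. Implicit constants may depend on $p$, on $\xi$, on the fixed exponents and, in Sections \ref{sec:fields} and \ref{sec:wp}, on a bound for $\|g\|_{\cC^\kappa}$. They never depend on $N,s,t$ or on the parameter $R\ge2$ used below. Finally,
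\[
\gamma=1+\vt-\vs\in(\vt,1].
\]

\section{Volterra integrals of centred processes}\label{sec:volterra}

Fix $0<\delta<(1-\vs)/2$ and $p>2d/\delta$. Set
\[
I(F)=I_{s,t}(F)=\int_s^tP_{t-r}(\xi F_r)\dd r,\qquad C_vF=P_v(\xi F)-F\,P_v\xi .
\]
Lemma \ref{lem:heat} gives
\begin{equation}\label{eq:triv}
\tn{I(F)}_\ell\lesssim\ell^{2-\vt}\sup_r\tn{F_r}_\ell,\qquad\|I(F)\|_{1+\delta,p}\lesssim\ell^{1-\vt-\delta}\sup_r\tn{F_r}_\ell ,
\end{equation}
and the same bounds hold pathwise. We call a progressively measurable, Lipschitz-valued process $F$ \emph{$\mu$-centred} on $[s,t]$ if $\EE_{r-\mu^2}F_r=0$ for $r\ge s+2\mu^2$.

\begin{lem}\label{lem:avg}
Let $F$ be $\mu$-centred, with $\mu\le2\ell$. Then
\begin{align}
\|I(F)\|_{0,p}&\lesssim\ell^{1-\vt}\mu^{1-\delta}\sup_r\tn{F_r}_\ell,\label{eq:avg0}\\
\tn{I(F)}_\ell&\lesssim\ell^{2-\vt}(\mu/\ell)^{2-2\vs}\mu^{-\delta}\sup_r\tn{F_r}_\ell,\label{eq:avg1}\\
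\|I(F)\|_{1+\delta,p}&\lesssim\mu^{1-\vt-2\delta}\sup_r\tn{F_r}_\mu.\label{eq:avg2}
\end{align}
Estimate \eqref{eq:avg1} and the first estimate in \eqref{eq:triv} also hold for $\int_s^tC_{t-r}F_r\dd r$, with $|F_r|_\ell$ replaced by $\ell^\gamma[F_r]_\gamma$.
\end{lem}

\begin{proof}
For martingale differences $D_j$ and $\eps>d/p$ we have
\begin{equation}\label{eq:mart}
\Big\|\sum_jD_j\Big\|_{\nu,p}^2\lesssim\sum_j\|D_j\|_{\nu+\eps,p}^2 .
\end{equation}
To see this, apply Burkholder's inequality to each Littlewood--Paley block at each point, integrate over $\TT^d$, and use Bernstein's inequality.

Cut $[s,t]$ into intervals of length $\mu^2$, starting from $s$. Apart from the first two, the contributions to $I(F)$ of the even intervals are martingale differences, and so are those of the odd intervals. For $0\le b<2$ with $b\neq1$,
\[
\Big(\sum_{0\le j\lesssim\ell^2/\mu^2}\Big(\int_{j\mu^2}^{(j+1)\mu^2}v^{-b/2}\dd v\Big)^2\Big)^{1/2}\lesssim\mu^{2-b}(\ell/\mu)^{(1-b)_+},
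\]
and for $b=1$ there is an extra logarithm of $\ell/\mu$.

Take $\nu\in\{0,\vt\}$ and $\eps=\delta/2$. By Lemma \ref{lem:heat}, $\|P_v(\xi F)\|_{C^{\nu+\eps}}\lesssim v^{-b/2}|F|_\ell$ with $b=\nu+\vt+\eps$. Hence
\[
\ell^\nu\|I(F)\|_{\nu,p}\lesssim\ell^{2-\vt}(\mu/\ell)^{\min\{1,2-\vt-\nu\}}\mu^{-\delta}\sup_r\tn{F_r}_\ell .
\]
This proves \eqref{eq:avg0} and \eqref{eq:avg1}. The same lemma gives $\|C_vF\|_{C^{\nu+\eps}}\lesssim v^{-b/2}\ell^\gamma[F]_\gamma$, which proves the last assertion. For \eqref{eq:avg2}, take $\nu=1+\delta$ and $\eps=\delta$. The kernel is then $v^{-(1+2\delta)/2}(v^{-\vt/2}\|F\|_\infty+[F]_\vt)$, and both terms have $1<b<2$.
\end{proof}

\section{Averaged fields}\label{sec:fields}

We may assume $\kappa_*<\kappa<0$. For $h\in(0,1)$ put
\[
\beta=\max\{\beta_0,\ 2\vs-\vt+h\gamma\},\qquad\beta_0=1\ \text{ if }\alpha=2,\qquad\beta_0=1+h/2\ \text{ if }\alpha<2 .
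\]
For $h=2H$, the condition $\kappa>\kappa_*$ is equivalent to $2-\vt+h\kappa>\beta$. We can therefore fix a small $\delta$ and $h\in(2H,2H+\delta)$, with $h<1$, such that $2-\vt+h\kappa\ge\beta+4\delta$. We will use
\begin{equation}\label{eq:beta}
1\le\beta\le1+\vs,\qquad\beta-h\gamma\ge2\vs-\vt,\qquad\beta\ge h+\vs .
\end{equation}
The last inequality holds because $2\vs-\vt+h\gamma=h+\vs+(\vs-\vt)(1-h)$. To the frequency $N$ we attach
\[
\la=N^{-1/h},\qquad\sigma=\la^2,\qquad\Lambda=N\la^{2H}=\la^{2H-h},\qquad a_N=\la^{\beta+\vt-2+4\delta}.
\]
Then $\|g_N^{(j)}\|_\infty\lesssim a_NN^j$, and $a_N$ is a negative power of $\la$. We also write $y_\ell=R\ell^{1-h}$, so that $y_\la=NR\la$.

\subsection{First order estimates}
Given $\cF_{r-\sigma}$, the variable $\omega_r$ is stable with scale $c\la^{2H}$. Stable densities have integrable derivatives of all orders. For $N\ge2$, $g_N$ is the $n$-th derivative of a function of size $a_NN^{-n}$, so each integration by parts gains a factor $\Lambda^{-1}$. As $h>2H$, we get for all $j$ and $n$
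\begin{equation}\label{eq:negl}
\sup_z|\partial_z^j\EE_{r-\sigma}g_N(z+\omega_r)|\lesssim_{j,n}\la^n .
\end{equation}
Let $\|\nabla\phi\|_\infty+\|\nabla\phi'\|_\infty\lesssim R$ and $e=\|\phi-\phi'\|_\infty\lesssim R\ell$. Interpolation gives, uniformly in $z\in\RR$,
\begin{equation}\label{eq:comp}
\begin{gathered}
|g_N(\phi+z)|_\ell\lesssim a_N(1+NR\ell)^\vt,\qquad\ell^\gamma[g_N(\phi+z)]_\gamma\lesssim a_N(NR\ell)^\gamma,\\
|g_N(\phi+z)-g_N(\phi'+z)|_\ell\lesssim a_NN^\gamma(R\ell)^\vt e^{1-\vs}.
\end{gathered}
\end{equation}
For the last bound, note that the difference has size $a_N\min\{1,Ne\}$ and gradient $a_NNR$. Then use $\min\{1,Ne\}\le(Ne)^\gamma$ and $\min\{1,Ne\}^{1-\vt}\le(Ne)^{1-\vs}$.

A progressively measurable family $\phi=(\phi_{N,r})$ is \emph{admissible} on $[s,t]$ if $\|\nabla\phi_{N,r}\|_\infty\lesssim R$ and $\phi_{N,r}$ is $\cF_{r-\sigma}$-measurable for $r\ge s+2\sigma$. Set
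\[
J(\phi)=\sum_NI_{s,t}\big(g_N(\phi_N+\omega)\big).
\]

\begin{prop}\label{prop:first}
Let $\phi$ and $\phi'$ be admissible.
\begin{itemize}
\item[(a)] $\tn{J(\phi)}_\ell\lesssim\ell^{\beta+\delta}(1+y_\ell)^\vt$ and $\|J(\phi)\|_{1+\delta,p}\lesssim R^\vt$.
\item[(b)] If $\|\phi_{N,r}-\phi'_{N,r}\|_\infty\lesssim R\ell$ and $\|\phi_{N,r}-\phi'_{N,r}\|_{0,p}\le e$ for all $N,r$, then
\[
\tn{J(\phi)-J(\phi')}_\ell\lesssim R^\vt\big(\ell^{2\vs+\delta}e^{1-\vs}+\ell^3\big).
\]
In particular this is $\lesssim R\ell^{1+\vs}$.
\item[(c)] If $\phi$ is a single $\cF_s$-measurable function, then $\tn{J(\phi)-X_{s,t}[\phi]}_\ell\lesssim\ell^\beta y_\ell^\gamma\le R\ell^{1+\vs}$.
\end{itemize}
All the series converge absolutely in $L^p$.
\end{prop}

\begin{proof}
Let $W_N=a_N\ell^{2-\vt}$ if $\la\ge\ell$, and $W_N=a_N\ell^{2-\vt}(\la/\ell)^{2-2\vs}\la^{-\delta}$ if $\la<\ell$. Let $0\le b\le\gamma$. In the first range, $W_NN^b$ is a negative power of $\la$. In the second it is the power $\beta+\vt-2\vs-hb+3\delta$, which is positive by \eqref{eq:beta}. Hence
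\begin{equation}\label{eq:sum}
\sum_NW_NN^b\lesssim\ell^{\beta+3\delta-hb}.
\end{equation}
For $\la\ge\ell$ we use \eqref{eq:triv}. For $\la<\ell$ we subtract from the integrand, when $r\ge s+2\sigma$, its conditional expectation given $\cF_{r-\sigma}$. What remains is $\la$-centred and its norms at most double, so Lemma \ref{lem:avg} applies. By \eqref{eq:negl}, the subtracted terms contribute $O(R^\vt\ell^3)$ in (a) and (b), and $O(R^\gamma\ell^3)$ in (c).

By \eqref{eq:comp}, the main terms in (a), (b) and (c) are bounded respectively by
\[
\sum_NW_N(1+NR\ell)^\vt,\qquad\sum_NW_NN^\gamma(R\ell)^\vt e^{1-\vs},\qquad\sum_NW_N(NR\ell)^\gamma .
\]
Here we used Jensen's inequality in (b), and in (c) the identity $J(\phi)-X_{s,t}[\phi]=\sum_N\int_s^tC_{t-r}g_N(\phi+\omega_r)\dd r$. Now apply \eqref{eq:sum} and \eqref{eq:beta}. Finally, by \eqref{eq:triv} and \eqref{eq:avg2}, the $N$-th term of $J(\phi)$ has $\|\cdot\|_{1+\delta,p}$ norm $\lesssim\la^{1-\vt-2\delta}a_NR^\vt\le\la^{2\delta}R^\vt$.
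\end{proof}

In particular, let $\phi,\phi'$ be $\cF_s$-measurable, with gradients $\lesssim R$ and $\|\phi-\phi'\|_\infty\lesssim R\ell$. Then
\begin{equation}\label{eq:X}
\tn{X_{s,t}[\phi]-X_{s,t}[\phi']}_\ell\lesssim R\ell^{1+\vs},\qquad\tn{X_{s,t}[\phi]}_\ell\lesssim\ell^\beta\ \text{ if }y_\ell\le1 .
\end{equation}

\subsection{Second order estimates}\label{sec:second}
In this subsection $\alpha=2$.

\begin{lem}\label{lem:gauss}
Let $0<2v\le\mu^2\le r$. Then
\[
\tfrac12(\omega_r+\omega_{r-v})=m+\Gamma+\varrho Y,\qquad\omega_r-\omega_{r-v}=m'+Y .
\]
Here $m,m'$ are $\cF_{r-\mu^2}$-measurable, $\varrho$ is a constant, and $\Gamma,Y$ are centred Gaussian variables, independent of each other and of $\cF_{r-\mu^2}$. Moreover
\[
\Var\Gamma\simeq\mu^{4H},\qquad\Var Y\simeq v^{2H},\qquad|\varrho|\lesssim(v/\mu^2)^{1-2H},\qquad\|m'\|_p\lesssim v\mu^{2H-2}.
\]
\end{lem}

\begin{proof}
Let $U$ and $U'$ be the parts of $\omega_r$ and $\omega_{r-v}$ generated after time $r-\mu^2$. Put $Y=U-U'$, and write $\frac12(U+U')=\Gamma+\varrho Y$ by regression on $Y$. The noise on $[r-v,r]$ gives $\Var Y\ge\Var(U|U')\gtrsim v^{2H}$. Also $\Var Y\le\Var(\omega_r-\omega_{r-v})\lesssim v^{2H}$. Next,
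\[
\varrho\Var Y=\tfrac12(\Var U-\Var U')=c\big(\mu^{4H}-(\mu^2-v)^{2H}\big)=O(v\mu^{4H-2}).
\]
Computing the covariance determinant in two ways gives
\[
\Var\Gamma\,\Var Y=\Var U'\,\Var(U|U')\gtrsim\mu^{4H}v^{2H}.
\]
The upper bound on $\Var\Gamma$ is clear. Finally, $m'$ is a Wiener integral over $w<r-\mu^2$ whose kernel is $O(v(r-w)^{H-3/2})$.
\end{proof}

The next lemma contains the cancellation. Without it, the bound on $q^0$ would be $a^2N\mu^{-2Hj}$.

\begin{lem}\label{lem:cancel}
Let $\|f\|_\infty\lesssim a$, with $\hat f$ supported in $[-8N,8N]$. Let $G$ be an odd function with $\int|G(e)|(N^{-1}+|e|)\dd e\lesssim1$. Put $\Psi(z,w)=(G*f)(z+\frac w2)f(z-\frac w2)$. For $v\le\la^2\le\mu^2/2$ set
\[
q(z)=\EE_{r-\mu^2}\big[(G*f)(z+\omega_r)f(z+\omega_{r-v})\big],\qquad q^0(z)=\EE_{r-\mu^2}\Psi(z+m+\Gamma,Y).
\]
Then for every $j\ge0$,
\[
\|\partial^jq^0\|_\infty\lesssim a^2\mu^{-2H(j+1)},\qquad\|\partial^j(q-q^0)\|_{0,p}\lesssim a^2\Lambda^2\mu^{-2H(j+1)}(\la/\mu)^{2-4H}.
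\]
\end{lem}

\begin{proof}
We have $q(z)=\EE_{r-\mu^2}\Psi(z+m+\Gamma+\varrho Y,\,Y+m')$, with $|\Psi|\lesssim a^2N$ and $|\partial_w\Psi|\lesssim a^2N^2$. Any $z$-derivative can be moved to the density of $\Gamma$, at the cost of a factor $\mu^{-2H}$. Removing $\varrho Y$ and then $m'$ gives
\[
\|\partial^j(q-q^0)\|_\infty\lesssim a^2\mu^{-2Hj}\big(N\mu^{-2H}|\varrho|v^H+N^2|m'|\big).
\]
The second bound now follows from Lemma \ref{lem:gauss}.

For the first, let $\Pi(z,w)=f(z+\frac w2)f(z-\frac w2)$, which is even in $w$. Then $\Psi(z,w)=\int G(e)\Pi(z-\frac e2,w-e)\dd e$. As $G$ is odd,
\[
\Psi(z,w)+\Psi(z,-w)=\int G(e)\big[\Pi(z-\tfrac e2,w-e)-\Pi(z+\tfrac e2,w-e)\big]\dd e .
\]
After averaging over $\Gamma$, the $j$-th derivative of the bracket is $O(a^2|e|\mu^{-2H(j+1)})$. Since $Y$ is symmetric and independent of $\Gamma$, this proves the claim.
\end{proof}

Fix $N$ with $y_\la\le1$, and let $\mu_k^2=2^k\sigma$. For $\cF_{r-\mu_k^2}$-measurable $\phi$ define
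\[
B^0_r[\phi]=g_N'(\phi+\omega_r)\,X_{r-\sigma,r}[\phi],\qquad B^k_r[\phi]=\EE_{r-\mu_k^2}B^0_r[\phi]\quad(k\ge1).
\]

\begin{prop}\label{prop:second}
Let $k\ge0$. Let $\phi,\phi'$ be $\cF_{r-\mu_k^2}$-measurable, with gradients $\lesssim R$ and $\|\phi-\phi'\|_\infty\lesssim R\ell$ for some $\ell\ge\la$. Then
\[
\la^{-\vt}\tn{B^k_r[\phi]}_\la\lesssim\la^{4\delta}\mu_k^{\beta+\vs-2},\qquad\la^{-\vt}\tn{B^k_r[\phi]-B^k_r[\phi']}_\la\lesssim\la^{4\delta}\mu_k^{2\vs-2}R\ell .
\]
\end{prop}

\begin{proof}
Let $k=0$. By \eqref{eq:beta},
\begin{equation}\label{eq:aN}
\la^{-\vt}a_NN=\la^{4\delta+\beta-2-h}\le\la^{4\delta+\vs-2},\qquad y_\la\la^\beta\le R\la^{1+\vs}.
\end{equation}
Together with \eqref{eq:X}, this gives the first bound. For $\ell=\la$ we have $|g'_N(\phi+\omega_r)-g_N'(\phi'+\omega_r)|_\la\lesssim a_NNy_\la$, and the second bound follows in the same way. For $\ell>\la$, cut the segment from $\phi$ to $\phi'$ into $\lceil\ell/\la\rceil$ pieces.

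Let $k\ge1$ and $\mu=\mu_k$. Then
\begin{equation}\label{eq:Bk}
B^k_r[\phi]=\int_0^\sigma(P_v\xi)\,q_v(\phi)\dd v,\qquad q_v(z)=\sum_M\EE_{r-\mu^2}\big[g_N'(z+\omega_r)g_M(z+\omega_{r-v})\big].
\end{equation}
The terms $M\le4N$ are covered by Lemma \ref{lem:cancel}, with $f=\sum_{M\le4N}g_M$ and $a=a_N$. Indeed $g_N'=G*f$, where $G$ is the derivative of the even kernel of the $N$-th block. For $M\ge8N$, the function $z\mapsto g_N'(z+\frac w2)g_M(z-\frac w2)$ has spectrum outside $(-M/4,M/4)$. Averaging over $\Gamma$ therefore gains any power of $M\mu^{2H}\ge\Lambda M/N$, and these terms are negligible. Hence $\|\partial^jq_v\|_{0,p}\lesssim a_N^2\Lambda^2\mu^{-h(j+1)}$.

We have $\int_0^\sigma|P_v\xi|_\la\dd v\lesssim\la^{2-\vt}$ and $|\phi-\phi'|_\la\lesssim R\ell$, and also
\[
|q_v(\phi)|_\la\lesssim\|q_v\|_\infty+R\la\|q_v'\|_\infty,\qquad|q_v(\phi)-q_v(\phi')|_\la\lesssim\big(\|q_v'\|_\infty+R\la\|q_v''\|_\infty\big)|\phi-\phi'|_\la .
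\]
Moreover $R\la\mu^{-h}\le y_\la\le1$ and $a_N^2\Lambda^2\la^{2-2\vt}\le\la^{4\delta}\mu^{2\beta-2}$. So the two quantities in the statement are bounded by $\la^{4\delta}\mu^{2\beta-2-h}$ and $\la^{4\delta}\mu^{2\beta-2-2h}R\ell$. It remains to use $\beta\ge h+\vs$.
\end{proof}

Let $\theta$ be adapted, and write $\phi_k=\theta_{r-\mu_k^2}$. For $r\ge s+2\sigma$, let $K=K(r)\ge1$ be the largest integer with $r-\mu_K^2\ge s$. Then
\begin{equation}\label{eq:tele}
B^0_r[\phi_1]=\sum_{k=0}^{K-1}(B^k_r-B^{k+1}_r)[\phi_{k+1}]+B^K_r[\phi_K]+\sum_{k=1}^{K-1}\big(B^k_r[\phi_k]-B^k_r[\phi_{k+1}]\big).
\end{equation}
Let $F^k_{N,r}$ be the $k$-th term of the first sum if $k<K$, let $F^K_{N,r}=B^K_r[\phi_K]$, and let $F^k_{N,r}=0$ if $k>K$ or $r<s+2\sigma$. Then $F^k_N$ is $\mu_{k+1}$-centred on $[s,t]$, and it vanishes unless $\mu_k\le\ell$. There are $O(\la^{-\delta})$ such values of $k$.

\section{Existence and uniqueness of the mSHE}\label{sec:wp}

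\subsection{A priori estimates}\label{sec:apriori}
We need a forced version of the equation on an interval $[s_0,T]$:
\begin{equation}\label{eq:forced}
Z_{s,t}:=\theta_t-P_{t-s}\theta_s=\sum_NI_{s,t}\big(g_N(\theta+\omega)\big)+\int_s^tf_r\dd r .
\end{equation}
Here $f$ is an $\cF_0$-measurable function of time with $|f|\le1$. We consider two situations. Either $\theta$ is a solution in the sense of Definition \ref{def:sol} and $f=0$, or $g$ is smooth and $\theta$ is the classical solution from an $\cF_{s_0}$-measurable Lipschitz datum (Appendix \ref{app:smooth}). The quantity $\cN_t$ is computed on $[s_0,t]$.

Let $\Omega_t\in\cF_t$ be a decreasing family of events on which $\cN_t(\theta)\le R$. When we apply Section \ref{sec:fields}, an argument built from $\theta_{r'}$ is multiplied by $\one_{\Omega_{r'}}$. When two arguments are compared, both are multiplied by the indicator of the later time. This preserves the required measurability and changes nothing on $\Omega_t$.

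Fix $[s,t]$. Put $\bar\theta_{N,r}=P_\sigma\theta_{r-\sigma}$ for $r\ge s+2\sigma$, and $\bar\theta_{N,r}=\theta_r$ otherwise. This family is admissible. Let $F^k_N$ be as above when $\alpha=2$ and $y_\la\le1$, and let $F_N^k=0$ in all other cases. Define
\[
\cR_{N,r}=g_N(\theta_r+\omega_r)-g_N(\bar\theta_{N,r}+\omega_r)-\sum_kF^k_{N,r},\qquad D=\sup_{N,s,r}\la^{-\vt-\delta}\tn{\cR_{N,r}\one_{\Omega_r}}_\la .
\]
The remainder $\cR_{N,r}$ vanishes for $r<s+2\sigma$. On $\Omega_t$ we have
\begin{equation}\label{eq:dec}
Z_{s,t}=J(\bar\theta)+\sum_{N,k}I(F^k_N)+\sum_NI(\cR_N)+\int_s^tf_r\dd r .
\end{equation}
By Lemma \ref{lem:avg} and Proposition \ref{prop:second},
\[
\tn{I(F^k_N)}_\ell\lesssim\la^{3\delta}\ell^2(\mu_k/\ell)^{2-2\vs}\mu_k^{\beta+\vs-2}\le\la^{3\delta}\ell^{\beta+\vs},\qquad\|I(F_N^k)\|_{1+\delta,p}\lesssim\la^{2\delta}.
\]
Both bounds are summable in $k$ and $N$. Only frequencies with $\la\le\ell$ have a nonzero remainder, so \eqref{eq:triv} gives
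\begin{equation}\label{eq:R}
\sum_N\tn{I(\cR_N)\one_{\Omega_t}}_\ell\lesssim D\ell^{2+\delta},\qquad\sum_N\|I(\cR_N)\one_{\Omega_t}\|_{1+\delta,p}\lesssim D .
\end{equation}
With Proposition \ref{prop:first} we obtain, for $s'\ge s_0$ with $s-\ell^2\le s'\le s$,
\begin{align}
\tn{Z_{s,t}\one_{\Omega_t}}_\ell&\lesssim\ell^{\beta+\delta}(1+y_\ell)^\vt+(1+D)\ell^2,\label{eq:E1}\\
\tn{(Z_{s,t}-X_{s,t}[\theta_{s'}])\one_{\Omega_t}}_\ell&\lesssim(R+D)\ell^{1+\vs},\label{eq:E2}\\
\|Z_{s,t}\one_{\Omega_t}\|_{1+\delta,p}&\lesssim R^\vt+D.\label{eq:E3}
\end{align}

\begin{prop}\label{prop:D}
Let $\eta=\delta(1-\vt)$. For all sufficiently large $R$, we have $D\lesssim R^{1-\eta}$.
\end{prop}

\begin{proof}
Let $r\ge s+2\sigma$. Write $Q=R+D$, $y=y_\la$, $Z=Z_{r-\sigma,r}$ and $\bar u=P_\sigma\theta_{r-\sigma}+\omega_r$. We omit the indicator of $\Omega_r$. We claim that
\begin{equation}\label{eq:claim}
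\la^{-\vt}\tn{\cR_{N,r}}_\la\lesssim\la^{3\delta}Q .
\end{equation}
Unless $\alpha=2$ and $y\le1$, we have $\cR_{N,r}=g_N(\bar u+Z)-g_N(\bar u)$, and therefore
\begin{equation}\label{eq:crude}
\tn{\cR_{N,r}}_\la\lesssim a_N(1+y)^\vt\min\{1,N\tn Z_\la\}.
\end{equation}

\emph{Case $y>1$.} Put $x=Q\la^{2-h}\ge\la y$. By \eqref{eq:E1} and $\beta-h\ge\vs$, we have $N\tn Z_\la\lesssim x^\vs+x$. So the minimum in \eqref{eq:crude} is $\lesssim x^{1-\vs}$. Also $y^\vt\le(x/\la)^\vs$. The left side of \eqref{eq:claim} is thus $\lesssim\la^{4\delta+\beta-2-\vs}x\le\la^{4\delta}Q$.

\emph{Case $y\le1$, $\alpha<2$.} By \eqref{eq:crude} and \eqref{eq:E1}, the left side is $\lesssim\la^{4\delta+\beta-2-h}(\la^\beta+Q\la^2)$. This is $\lesssim\la^{4\delta}Q$, because here $2\beta\ge2+h$.

\emph{Case $y\le1$, $\alpha=2$.} Let $\phi=\theta_{r-2\sigma}$. Then $\cR_{N,r}$ is the sum of
\begin{equation}\label{eq:taylor}
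Z\int_0^1\big[g_N'(\bar u+eZ)-g_N'(\phi+\omega_r)\big]\dd e+g_N'(\phi+\omega_r)\big(Z-X_{r-\sigma,r}[\phi]\big)
\end{equation}
and the last sum in \eqref{eq:tele}. The square bracket has $|\cdot|_\la$ norm $\lesssim a_NNy$. By \eqref{eq:aN}, \eqref{eq:E1} and \eqref{eq:E2}, expression \eqref{eq:taylor} contributes
\[
\la^{4\delta+\vs-2}\big(y\tn Z_\la+\tn{Z-X_{r-\sigma,r}[\phi]}_\la\big)\lesssim\la^{4\delta+2\vs-1}Q\le\la^{4\delta}Q .
\]
By Proposition \ref{prop:second}, the last sum in \eqref{eq:tele} contributes $\sum_k\la^{4\delta}\mu_k^{2\vs-1}R\lesssim\la^{3\delta}R$. This proves \eqref{eq:claim}.

Next we check that $D<\infty$. If $g$ is smooth, every term of $\cR_N$ contains a factor $g_N$ or $g_N'$, and these decay faster than any power of $N$. If $\theta$ is a solution, Definition \ref{def:sol}(iii) and \eqref{eq:X} show that, for $y\le1$,
\[
\tn{Z-X_{r-\sigma,r}[\phi]}_\la\le C\la^{1+\vs},\qquad\tn Z_\la\le C\la^\beta ,
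\]
with some finite $C$. These bounds can replace \eqref{eq:E1} and \eqref{eq:E2} in the last two cases. The first case concerns only finitely many $N$.

Finally let $\la_0=R^{-(1-\vt)/2}$. If $\la\ge\la_0$, then $y>1$, and \eqref{eq:crude} bounds the term defining $D$ by $\la^{-1}R^\vt\le R^{(1+\vt)/2}$. If $\la<\la_0$, we use \eqref{eq:claim}. Hence $D\lesssim R^{(1+\vt)/2}+R^{-\eta}(R+D)$, and the last $D$ is absorbed for large $R$.
\end{proof}

Put $V_t=Z_{s_0,t}$. Let $C_0$ be a constant such that $\cN_t(\theta)\le C_0\|\nabla\theta_{s_0}\|_\infty+\cN_t(V)$.

\begin{prop}\label{prop:tail}
Let $g$ be smooth. For every $n$,
\[
\PP\big(C_0\|\nabla\theta_{s_0}\|_\infty\le R/2,\ \cN_T(V)>R^{1-\eta/2}\big)\lesssim_nR^{-n}.
\]
\end{prop}

\begin{proof}
Take $\Omega_t=\{C_0\|\nabla\theta_{s_0}\|_\infty\le R/2,\ \cN_t(V)\le R/2\}$. By \eqref{eq:E1}, \eqref{eq:E3} and Proposition \ref{prop:D},
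\begin{equation}\label{eq:K}
\|Z_{s,t}\one_{\Omega_t}\|_{1+\delta,p}+\ell^{-1-\delta}\|Z_{s,t}\one_{\Omega_t}\|_{0,p}\lesssim\mathcal K ,
\end{equation}
with $\mathcal K=R^{1-\eta}$. We have $V_t-V_s=(P_{t-s}-1)V_s+Z_{s,t}$. Hence, by interpolation,
\[
\|(V_t-V_s)\one_{\Omega_t}\|_{0,p}\lesssim\mathcal K\ell^{1+\delta},\qquad\|(V_t-V_s)\one_{\Omega_t}\|_{1,p}\lesssim\mathcal K\ell^\delta .
\]
Let $\rho$ be the last time $t\le T$ at which $\Omega_t$ holds, or $\rho=s_0$ if there is none. Kolmogorov's chaining argument on $[s_0,\rho]$ uses only increments inside that interval, so it gives $\|\cN_\rho(V)\|_p\lesssim\mathcal K$. The map $t\mapsto\cN_t(V)$ is continuous, because $g$ is smooth. Therefore, for $x\le R/2$,
\begin{equation}\label{eq:tail}
\PP\big(C_0\|\nabla\theta_{s_0}\|_\infty\le R/2,\ \cN_T(V)>x\big)\le\PP\big(\cN_\rho(V)\ge x\big)\lesssim(\mathcal K/x)^p .
\end{equation}
Take $x=R^{1-\eta/2}$ and $p$ large.
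\end{proof}

Consider now the classical solutions with $f=0$, a fixed Lipschitz $u_0$, and smooth $g$ in a bounded subset of $\cC^\kappa$. By Proposition \ref{prop:tail} they satisfy Definition \ref{def:sol}(i) uniformly. They also satisfy (iii) uniformly: sum \eqref{eq:E2} over the events $\{R/2<\cN_T(\theta)\le R\}$, for dyadic $R$, using H\"older's inequality.

\subsection{Local consistency}

\begin{prop}\label{prop:cons}
Let $\theta$ and $\tilde\theta$ be as in Section \ref{sec:apriori} on $[s,t]$, with coefficients $g,\tilde g$ and forcings $0,f$. Suppose that $\theta_s=\tilde\theta_s$, and that $\cN_r(\theta)\le R$ and $\cN_r(\tilde\theta)\le R$ on $\Omega_r$. Then, for large $R$,
\[
\Big\|\Big(\tilde\theta_t-\theta_t-\int_s^tf_r\dd r\Big)\one_{\Omega_t}\Big\|_{0,p}\lesssim R\big(\ell^{2+\delta}+\|g-\tilde g\|_{\cC^\kappa}\big).
\]
\end{prop}

\begin{proof}
Let $E<\infty$ be the supremum of the left side over all final times in $[s,t]$. Subtract the two decompositions \eqref{eq:dec}. The remainders contribute $R\ell^{2+\delta}$, by \eqref{eq:R} and Proposition \ref{prop:D}.

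The term $J$ is linear in the coefficient and each $F^k_N$ is quadratic in it, and their bounds are homogeneous. By polarization, replacing $\tilde g$ by $g$ in these terms costs $O(R\|g-\tilde g\|_{\cC^\kappa})$.

It remains to replace $\tilde\theta$ by $\theta$. On $\Omega_r$ we have $\|\tilde\theta_r-\theta_r\|_\infty\le2R\ell$. By Proposition \ref{prop:second} and \eqref{eq:avg1}, the change in $I(F^k_N)$ is at most of order
\[
\la^{3\delta}\ell^2(\mu_k/\ell)^{2-2\vs}\mu_k^{2\vs-2}R\ell=\la^{3\delta}R\ell^{1+2\vs}.
\]
These bounds sum to $O(R\ell^{2+\delta})$. For $J$ we use Proposition \ref{prop:first}(b) with $e=E+\ell^2$. Altogether
\[
E\lesssim R^\vt\ell^{2\vs+\delta}E^{1-\vs}+R\ell^{2+\delta}+R\|g-\tilde g\|_{\cC^\kappa}.
\]
Young's inequality and $\vt\le\vs$ finish the proof.
\end{proof}

\subsection{Monotonicity and uniqueness}
Enlarging the probability space and $\cF_0$ if necessary, write $\tilde L=W\circ S$. Here $W$ is a Brownian motion and $S$ is an independent $\frac\alpha2$-stable subordinator, which is linear if $\alpha=2$; see \cite{ST}. For $0<\tau\le1$ set
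\[
\zeta_\tau(t)=\frac{\tau^{1/\alpha}}{S_{2\tau}-S_\tau}\int_\tau^{2\tau}\big(v^{H-\frac1\alpha}-(t+v)^{H-\frac1\alpha}\big)\dd S_v .
\]
Since $H<1/\alpha$, this function is increasing. For a deterministic $c_0>0$ it satisfies
\[
\zeta_\tau(0)=0,\qquad\zeta_\tau\le\tau^H,\qquad\zeta_\tau(\tau)\ge c_0\tau^H,\qquad c_0\le\zeta_1'\le c_0^{-1}\ \text{ on }[0,1].
\]

\begin{lem}\label{lem:shift}
Let $\eps(c)=\EE\min\{1,cS_1^{-1/2}\}$, which tends to $0$ with $c$. The laws of $\omega\pm c\zeta_\tau$ are within $\eps(c)$ of the law of $\omega$ in total variation. If $\theta^\pm$ are the classical solutions with the same smooth coefficient and Lipschitz datum, and with forcings $\pm c\zeta_\tau'$, then $\theta^-\le\theta^+$ and
\[
\EE\big[\arctan\theta^+_t(x)-\arctan\theta^-_t(x)\big]\le2c+2\pi\eps(c).
\]
\end{lem}

\begin{proof}
Given $S$, the variable $A=\tilde L_\tau-\tilde L_{2\tau}$ is Gaussian with variance $S_{2\tau}-S_\tau$. By Gaussian regression, it is conditionally independent of $\omega-A\tau^{-1/\alpha}\zeta_\tau$. Adding $\pm c\zeta_\tau$ to $\omega$ therefore amounts to shifting $A$ by $\pm c\tau^{1/\alpha}$. The first claim follows, since $S_{2\tau}-S_\tau$ has the law of $\tau^{2/\alpha}S_1$.

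Let $\Theta(\omega)$ be the unforced classical solution as a function of the path. Then $\theta^\pm=\Theta(\omega\pm c\zeta_\tau)\pm c\zeta_\tau$, which gives the bound on the expectation. The ordering is the comparison principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After lowering $\kappa$, we may assume that $g$ is a limit in $\cC^\kappa$ of smooth functions.

\emph{Step 1.} Consider a family of solutions with datum $u_0$, with coefficients bounded in $\cC^\kappa$, and with $\cN_T$ bounded in every $L^p$. Fix $t$ and $x$. We show that for two members $\theta^1,\theta^2$ of the family, $\theta^1_t(x)-\theta^2_t(x)$ is small in probability once both coefficients are close enough to one smooth function $g^0$. The required closeness does not depend on $g^0$.

Fix $c\in(0,c_0)$. Choose a small $\ell$ with $t/\ell^2$ an integer, and put $t_j=j\ell^2$ and $R=\ell^{-\delta/2}$. Assume that both coefficients are within $\ell^{2+\delta}$ of $g^0$. Let $\theta$ be $\theta^1$ or $\theta^2$. Let $\tilde\theta^{j,\pm}$ be the classical solution with coefficient $g^0$ and forcing $\pm c\zeta_1'$, started from $\theta_{t_j}$ at time $t_j$.

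By Proposition \ref{prop:tail}, all these processes have $\cN_T\le R$ outside an event of probability $O(\ell^{-2}R^{-n})$. By Proposition \ref{prop:cons} and Markov's inequality, outside a further event of probability $O(\ell^{-2}(\ell^{\delta/2}/c)^p)$ the consistency errors of all steps are smaller than $cc_0\ell^2$. On the remaining event,
\[
\tilde\theta^{j,-}_{t_{j+1}}\le\theta_{t_{j+1}}\le\tilde\theta^{j,+}_{t_{j+1}}\qquad\text{for all }j .
\]
Let $\theta^\pm$ be as in Lemma \ref{lem:shift}, with coefficient $g^0$, datum $u_0$ and $\tau=1$. Induction on $j$ and the comparison principle for the smooth equation give $\theta^-_t\le\theta_t\le\theta^+_t$. Taking $n$ and $p$ large, we find
\[
\EE\big|\arctan\theta^1_t(x)-\arctan\theta^2_t(x)\big|\le2c+2\pi\eps(c)+o(1)\qquad(\ell\to0).
\]
Choose first $c$ and then $\ell$. This proves the claim, and uniqueness follows.

\emph{Step 2.} Let $g^n\to g$ in $\cC^\kappa$ be smooth, and let $\theta^n$ be the classical solutions. They form a family as in Step 1. So they are Cauchy in probability at each point. By the bound on $\cN_T$, they converge in probability in $C([0,T];C^\vt)$ to an adapted process $\theta$. Property (i) follows from Fatou's lemma.

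Each term of the series in (ii) and in $X_{s,t}$ passes to the limit. On $\{\cN_T(\theta^n)\le R\}$, the tails of both series are small in $L^p$ uniformly in $n$. Indeed, for fixed $s<t$, our bounds on the terms of frequency $N$ in \eqref{eq:dec} and in Proposition \ref{prop:first} are positive powers of $\la$. This gives (ii), and Fatou's lemma gives (iii).
\end{proof}

\subsection{Continuous initial data}

\begin{lem}\label{lem:layer}
Consider the unforced classical solutions with $g$ smooth and bounded in $\cC^\kappa$, and with $u_0$ Lipschitz and bounded in $L^\infty$. As $\tau\to0$, with probability tending to one uniformly in $(g,u_0)$,
\[
\|\theta_\tau-P_\tau u_0\|_\infty\lesssim\tau^{h/2},\qquad\sup_{t\le\tau}\|\theta_t-P_tu_0\|_\infty\lesssim\tau^{\eta/4},\qquad\|\nabla\theta_\tau\|_\infty\lesssim\tau^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\ell_j=2^{-j}\sqrt\tau$ and $R_j=C_1/\ell_j$, with $C_1$ large. Choose $j_0$ with $C_0\|\nabla u_0\|_\infty\le R_{j_0}/2$. We run through the intervals $[0,\ell_{j_0}^2]$ and $[\ell_{j+1}^2,\ell_j^2]$, $0\le j<j_0$, in the order of time, and restart $V$ on each of them.

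Suppose that $C_0\|\nabla\theta\|_\infty\le R_j/2$ at the start of the $j$-th interval. Since $\beta-h\vt\ge h$, the right side of \eqref{eq:E1} is $O(\ell_j^{h+\delta}+\ell_j)$. By this and Proposition \ref{prop:tail}, outside an event of probability $O(\ell_j)$, we have $\cN(V)\le R_j^{1-\eta/2}$ on the interval and $\|V\|_\infty\le\ell_j^h$ at its end. In particular $\theta$ stays bounded, and $\|V\|_\infty\lesssim\ell_j^{\eta/2}$ throughout the interval.

By the smoothing of the heat flow, the gradient at the end of the interval is at most $C/\ell_j+R_j^{1-\eta/2}$, with $C$ independent of $C_1$. This is at most $R_{j-1}/(2C_0)$ if $C_1$ is large and $\tau$ is small. So the induction continues, and summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
For a fixed Lipschitz datum, the claim is contained in the proof of Theorem \ref{thm:main}. Lemma \ref{lem:layer} and Proposition \ref{prop:tail} show that $(\theta^n)$ is tight in $C([0,T]\times\TT^d)$. It is therefore enough to prove the following, for fixed $t>0$ and $x$. The value $\theta_t(x)$ is uniformly continuous in probability as a function of $u_0$, on bounded subsets of $L^\infty$, uniformly over smooth $g$ bounded in $\cC^\kappa$.

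Let $\theta,\tilde\theta$ start from $u_0,\tilde u_0$, with $\|u_0-\tilde u_0\|_\infty\le\tau^{h/2}$ and $\tau<t$. Let $\theta^\pm$ start from $u_0$ with forcings $\pm c\zeta_\tau'$. By Lemmas \ref{lem:shift} and \ref{lem:layer}, with probability at least $1-2\eps(c)-o(1)$ as $\tau\to0$,
\[
\theta^\pm_\tau=P_\tau u_0\pm c\zeta_\tau(\tau)+O(\tau^{h/2}),\qquad\tilde\theta_\tau=P_\tau u_0+O(\tau^{h/2}).
\]
Since $h>2H$, this gives $\theta^-_\tau\le\tilde\theta_\tau\le\theta^+_\tau$ for small $\tau$. The ordering persists by comparison, and $\theta^-\le\theta\le\theta^+$ holds at all times. Lemma \ref{lem:shift} concludes the proof.
\end{proof}

\section{Optimality of the threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We choose the parameters afresh. Let $\delta>0$ be small, depending only on $H$ and $\vt_0$. For large dyadic $N$ put
\[
\vt=\vt_0+\delta,\quad h=\frac{2H}{1-2\delta}<\frac12,\quad\la=N^{-1/h},\quad\sigma=\la^2,\quad a=N^{\frac{1-\vt_0}{2H}},\quad R=\la^{-\sqrt\delta}.
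\]
We write $\lessapprox$ for an inequality up to a factor $C_\delta\la^{-C\delta}$, with $C$ independent of $\delta$. Thus $a\lessapprox\la^{\vt-1}$ and $\Lambda=N^{2\delta}\lessapprox1$. Also $NR\la\le1$.

Let
\[
\chi(z)=1+\int_{-\infty}^z\Big(\frac{\sin^2w}{w^2}+\frac{\sin^2(w-1)}{(w-1)^2}\Big)\dd w .
\]
This function is bounded, has spectrum in $[-2,2]$, and satisfies $\chi\chi'>0$ everywhere. Define
\[
g(z)=\chi(z)\sum_{N^{1-\delta}\le M\le N}c_M\cos(Mz),\qquad c_M=(\log N)^{-1/4}M^{\frac{1-\vt_0}{2H}} .
\]
The norm of $g$ in $\cC^{-(1-\vt_0)/(2H)}$ is $O((\log N)^{-1/4})$, and $\|g^{(j)}\|_\infty\lesssim aN^j$. The spectrum of $g$ avoids $|k|<N^{1-\delta}/2$, and $N^{1-\delta}\la^{2H}=N^\delta$. Hence \eqref{eq:negl} holds for $g$.

\emph{Step 1: decomposition.} We treat $g$ as a single block. That is, we put it in place of both $g$ and $g_N$ in the definitions of Sections \ref{sec:second} and \ref{sec:apriori}. We take $\Omega_t$ as in the proof of Proposition \ref{prop:tail}. Choose $k_*$ with $\mu_*:=\mu_{k_*}\simeq\la^{1/4}$, and use $\min\{K(r),k_*\}$ in place of $K(r)$ in \eqref{eq:tele}. With $A_r=g(\bar\theta_r+\omega_r)$, we get on $\Omega_t$
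\begin{equation}\label{eq:dec2}
Z_{s,t}=I(A)+\sum_{k<k_*}I(F^k)+I(F^{k_*})+I(\cR).
\end{equation}
Here $F^k$ is $\mu_{k+1}$-centred for $k<k_*$, and $F^{k_*}_r=B^{k_*}_r[\phi_{k_*}]\one_{r\ge s+\mu_*^2}$.

On $\Omega_r$, the pathwise form of \eqref{eq:triv} and Lemma \ref{lem:heat} with $b=1$ give
\[
|Z_{r-\sigma,r}|_\la+|X_{r-\sigma,r}[\phi_1]|_\la\lesssim a\la^{2-\vt},\qquad|Z_{r-\sigma,r}-X_{r-\sigma,r}[\phi_1]|_\la\lesssim a\la^{2-\vt}NR\la .
\]
So $\la^{-\vt}|B^0_r[\phi_1]|_\la\lessapprox\la^{-h}$, and \eqref{eq:taylor} has $\la^{-\vt}|\cdot|_\la$ norm $\lessapprox R\la^{1-2h}$. Lemma \ref{lem:cancel} applies with $f=g$ and $G*g=g'$. As in the proof of Proposition \ref{prop:second}, it shows that for $k\ge1$ the map $B^k_r$ has size $\lessapprox\mu_k^{-h}$ and Lipschitz constant $\lessapprox\mu_k^{-2h}$ in the norm $\la^{-\vt}\tn\cdot_\la$. Since $h<\frac12$, we obtain
\begin{equation}\label{eq:single}
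\la^{-\vt}\tn{F^k_r}_\la\lessapprox\mu_k^{-h},\qquad\la^{-\vt}\tn{\cR_r\one_{\Omega_r}}_\la\lessapprox R\mu_*^{1-2h}.
\end{equation}

\emph{Step 2: the effective drift.} Apply Lemma \ref{lem:cancel} with $\mu=\mu_*$. The part of $\Psi$ that is even in $w$ equals $\frac12\partial_z[g(z+\frac w2)g(z-\frac w2)]$. Moreover
\[
g(z+\tfrac w2)g(z-\tfrac w2)=\tfrac12\chi(z+\tfrac w2)\chi(z-\tfrac w2)\sum_Mc_M^2\cos(Mw)+\cdots ,
\]
where the omitted terms have $z$-frequencies $\gtrsim N^{1-\delta}$. Averaging over $\Gamma$ makes them smaller than any power of $\la$.

We have $\chi(z+\frac w2)\chi(z-\frac w2)=\chi(z)^2+O(w^2)$ in $C^2_z$. Also $\EE Y^2\lesssim\la^{4H}$ and $\|\Gamma\|_p+\|\omega_r-m\|_p\lesssim\mu_*^{2H}\simeq\la^{H/2}$. Therefore, in $L^p(\PP;C^1_z)$,
\[
q^0(z)=\tfrac12\mathsf m(v)\,(\chi\chi')(z+\omega_r)+O(a^2\la^{H/2}),\qquad\mathsf m(v)=\sum_Mc_M^2e^{-M^2\Var Y/2}.
\]
The error $q-q^0$ is of lower order, by Lemma \ref{lem:cancel}. Put $\psi_r=(\chi\chi')(\phi_{k_*}+\omega_r)$. By \eqref{eq:Bk},
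\begin{equation}\label{eq:drift}
B^{k_*}_r[\phi_{k_*}]=\tfrac12\psi_r\int_0^\sigma\mathsf m(v)P_v\xi\dd v+\mathcal E_r,\qquad\la^{-\vt}\tn{\mathcal E_r}_\la\lessapprox\la^{H/2}.
\end{equation}
In particular $\la^{-\vt}\tn{F^{k_*}_r}_\la\lessapprox1$.

\emph{Step 3: the Lipschitz bound.} For $\ell\le\la$, the left side of \eqref{eq:K} is $\lessapprox1$ by \eqref{eq:triv}. For $\ell\ge\la$, Lemma \ref{lem:avg} and \eqref{eq:single} give
\begin{equation}\label{eq:small}
\begin{aligned}
\|I(A)\|_{0,p}&\lessapprox\ell\,(\la/\ell+NR\la)^\vt,&\qquad\|I(A)\|_{1+\delta,p}&\lessapprox1,\\
\|I(F^k)\|_{0,p}&\lessapprox\ell\mu_k^{1-h},&\|I(F^k)\|_{1+\delta,p}&\lessapprox\mu_k^{1-h}\qquad(k<k_*).
\end{aligned}
\end{equation}
The last two terms of \eqref{eq:dec2} are handled by \eqref{eq:triv}. Thus \eqref{eq:K} holds with $\mathcal K\lessapprox1+R\mu_*^{1-2h}$. For small $\delta$ this is $o(R)$. The passage from \eqref{eq:K} to \eqref{eq:tail} used only the smoothness of $g$, so $\PP(\Omega_T)\to1$.

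\emph{Step 4: divergence.} Take $s=0$ and $t=T$ in \eqref{eq:dec2}, and integrate over $\TT^d$. If $\delta$ is small, then \eqref{eq:single}, \eqref{eq:drift} and \eqref{eq:small} give
\[
\int_{\TT^d}(\theta_T-u_0)\dd x=\frac12\int_{\mu_*^2}^T\int_0^\sigma\mathsf m(v)\,\langle\xi\psi_r,P_v\xi\rangle\dd v\dd r+o_\PP(1).
\]
By Lemma \ref{lem:heat} with $b=1$,
\[
\langle\xi\psi_r,P_v\xi\rangle=\langle P_{v/2}(\xi\psi_r),P_{v/2}\xi\rangle=\int_{\TT^d}\psi_r(P_{v/2}\xi)^2\dd x+O(Rv^{1/2-\vt}).
\]
The error contributes $O(a^2R\la^{3-2\vt})$, which is $\lessapprox R\la$ and tends to $0$.

Fix $C$. On the event $\{\|\theta\|_\infty\le C,\ \sup_{r\le T}|\omega_r|\le C\}$, the function $\psi_r$ is bounded below by a positive constant independent of $N$. Every $M$ in the sum satisfies $M^{-1/H}\le\sigma$, and $\Var Y\lesssim v^{2H}$. So \eqref{eq:nondeg} yields
\[
\int_0^\sigma\mathsf m(v)\|P_{v/2}\xi\|_{L^2}^2\dd v\gtrsim\sum_Mc_M^2\int_0^{M^{-1/H}}v^{-\vt_0}\dd v\gtrsim\delta(\log N)^{1/2}.
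\]
This tends to infinity, whereas $\int\theta_T\dd x$ is bounded on the event. Hence the probability of the event tends to $0$. Since $\omega$ is continuous and $C$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wn}]
Almost surely, white noise on $\TT$ belongs to $\cC^{-\vt}$ for every $\vt>\frac12$. Letting $\vt\downarrow\frac12$ in \eqref{eq:kstar} gives the sufficient conditions. By the law of large numbers,
\[
\|P_v\xi\|_{L^2}^2\gtrsim\sum_{|k|\le v^{-1/2}}|\hat\xi(k)|^2\gtrsim v^{-1/2}
\]
for small $v$, almost surely. So Theorem \ref{thm:sharp} applies with $\vt_0=\frac12$, and it rules out every $\kappa\le-\frac1{4H}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For fractional Brownian motion with $H<\frac14$ and $H\le\min\{\frac{1-\vt}2,\frac\vt{1+2\vt}\}$, the exact threshold for noises of regularity $-\vt$ is $\kappa=-\frac{1-\vt}{2H}$, and the endpoint is excluded. When $\vt\ge\frac12$, this covers every $H$ for which \eqref{eq:CH} allows $\kappa<2$.

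We do not know whether $\kappa_*$ is optimal for the remaining values of $H$, or for $\alpha<2$. A formal count suggests that a new effect may appear at $H=\frac14$. At $\kappa=-\frac{1-\vt}{2H}$ the third Picard iterate has size $N^{2-1/(2H)}$, which is no longer small when $H\ge\frac14$. We also leave open path-by-path uniqueness for the full range $\kappa>\kappa_*$, systems, for which the comparison principle is unavailable, and white noise on $\TT^2$.

\appendix

\section{Heat kernel estimates}\label{app:heat}

We use the standard fact \cite{BCD} that multiplication is continuous from $C^\vt\times\cC^{-\vt'}$ to $\cC^{-\vt'}$ when $0<\vt'<\vt$.

\begin{lem}\label{lem:heat}
Let $\xi\in\cC^{-\vt'}$ with $0<\vt'<\vt<1$, and let $0<v\le1$. Then
\begin{align*}
\|C_vF\|_{C^\nu}&\lesssim v^{(b-\vt-\nu)/2}[F]_b&&(\vt\le b\le1,\ 0\le\nu\le b),\\
\|P_v(\xi F)\|_{C^\nu}&\lesssim v^{-(\vt+\nu)/2}|F|_{\sqrt v}&&(0\le\nu<2).
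\end{align*}
\end{lem}

\begin{proof}
Let $v_k=2^{-k}v$ and $\xi_k=P_{v_{k+1}}\xi$, and let $p_v$ be the heat kernel. Telescoping the sequence $P_{v-v_k}(FP_{v_k}\xi)$ gives
\[
C_vF=\sum_{k\ge0}P_{v-v_k}U_k,\qquad U_k(x)=\int p_{v_{k+1}}(w)\big(F(x-w)-F(x)\big)\xi_k(x-w)\dd w .
\]
We have $\|U_k\|_\infty\lesssim v_k^{(b-\vt')/2}[F]_b$, which is summable. For $k\ge1$, the operator $P_{v-v_k}$ maps $C^0$ to $C^\nu$ with norm $O(v^{-\nu/2})$. For $k=0$, the bound $[\xi_0]_b\lesssim v^{-(b+\vt')/2}$ gives $[U_0]_b\lesssim v^{-\vt'/2}[F]_b$, and we interpolate. This proves the first estimate. Taking $b=\vt$ and $\nu=0$ at time $v/2$, and then applying $P_{v/2}$, proves the second.
\end{proof}

\section{The equation with a smooth coefficient}\label{app:smooth}

Let $g$ be smooth, $\omega$ a measurable path, $f$ a bounded measurable function of time, and $\theta_{s_0}$ Lipschitz. The map $\theta\mapsto g(\theta+\omega_r)$ is locally Lipschitz on $C^\vt$ and has linear growth, uniformly in $r$. By Lemma \ref{lem:heat}, $F\mapsto P_v(\xi F)$ has norm $O(v^{-\vt})$ on $C^\vt$, which is integrable in $v$. Picard iteration and Gronwall's lemma therefore give a unique solution of \eqref{eq:forced} in $C([s_0,T];C^\vt)$. We call it the classical solution. It is a measurable and non-anticipating function of the data.

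By \eqref{eq:triv}, the function $V_t=\theta_t-P_{t-s_0}\theta_{s_0}$ is bounded in $C^{1+\delta}$ and is $\frac{1+\delta}2$-H\"older in time with values in $C^0$. In particular $t\mapsto\cN_t(V)$ is continuous.

Finally, ordered initial data and ordered forcings give ordered solutions. For smooth $\xi$, the difference of two solutions solves a linear heat equation with a bounded potential, so the maximum principle applies. In general, replace $\xi$ by $P_{1/n}\xi$, which converges in $\cC^{-\vt''}$ for $\vt'<\vt''<\vt$, and use the continuity of the fixed point in $\xi$.

\end{document}
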